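# Minimum-Perimeter Intersecting Polygons as Tours of Wedges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a set $\mathcal O$ of objects in the plane, we look for a polygon of minimum perimeter that, together with its interior, meets every object. Antoniadis, de Berg, Kisfaludi-Bak and Skarlatos solved this problem exactly for $n$ possibly crossing segments in $O(n^9\log n)$ time. We give a short proof of their theorem, by showing that the problem amounts to touring a sequence of wedges whose order is known in advance.

The resulting algorithm takes $O(n^5\alpha(n)^5\log n)$ time and also handles convex polygons of total complexity $n$, a case they left open. The same wedges reduce their FPTAS for the perimeter to a single linear program.

## 1 Introduction

Among all polygons that contain a given point set, the convex hull has the smallest perimeter. If the points are replaced by a set $\mathcal O$ of larger objects, it is natural to ask only that the polygon, taken with its interior, meet each object. We call such a polygon an *intersecting polygon* for $\mathcal O$, and write $\mathrm{OPT}$ for the least perimeter it can have. Points and segments count as convex polygons, and the perimeter of a segment is twice its length.

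Rappaport [11] gave an exact algorithm for segments with a constant number of orientations, and Löffler and van Kreveld [10] gave one for axis-parallel squares. Dumitrescu and Jiang [7] found a PTAS for convex polygons and proved NP-hardness for non-convex ones. They asked whether the problem is already hard for segments.

Antoniadis, de Berg, Kisfaludi-Bak and Skarlatos [1] answered this with an exact $O(n^9\log n)$ algorithm for arbitrary segments. For convex polygons they gave FPTASes, one for the perimeter and one for the area. Approximation schemes for non-convex objects and for higher dimensions were recently obtained by Kisfaludi-Bak, Naranjo and Odak [9]. We know of no other proof of the exact result for segments, and of no answer to the following question from [1].

> **Question 1.** Can a minimum-perimeter intersecting polygon for a set of convex polygons be computed exactly in polynomial time?

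**Our results.** Our main goal is a simple proof of the exact result [1, Theorem 3]. The proof uses nothing specific to segments, so it also answers Question 1. As in [1], the exact algorithm runs on a real RAM. We write $\alpha$ for the inverse Ackermann function.

**Theorem 1.** *For any set $\mathcal O$ of possibly intersecting convex polygons with $n$ vertices in total, a minimum-perimeter intersecting polygon can be computed in $O(n^5\alpha(n)^5\log n)$ time. In particular, this bound holds for $n$ segments.*

No general-position assumption is made. Rays and lines can be handled too; see Remark 8. As a by-product we recover the FPTAS for the perimeter [1, Theorem 1], in its original model: a word RAM with integer input coordinates of $O(\log n)$ bits. We do not treat the area problem.

**Theorem 2.** *For $\mathcal O$ as above and $0<\varepsilon\le 1$, an intersecting polygon of perimeter at most $(1+\varepsilon)\mathrm{OPT}$ can be computed in $O(n^{1.6}/\varepsilon^4)$ time. This is $O(n^{2.373}/\varepsilon+n/\varepsilon^8)$.*

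**Our techniques.** The proof in [1] cuts the optimal boundary at segment endpoints. It shows that each piece visits certain half-planes in the order of their normals, and computes the piece with the touring algorithm of Dror et al. [6]. A dynamic program over endpoints and tangent directions then decides which segments belong to which piece. Optima that avoid all endpoints need, in addition, the watchman-route algorithm of Carlsson et al. [3].

We keep the ordering by normals and the black box of Dror et al., but we never assign objects to parts of the boundary. Section 2 records, for each direction, how far a solution must reach in that direction. This gives one piecewise linear function, and each of its pieces is a wedge to be visited. No dynamic program is needed after that.

Section 3 supplies the starting point that the black box requires: a shortest tour that is traversed twice can be slid onto one of a few known points. Going round twice is the idea of Schwarz's classical solution to Fagnano's problem; see Czyzowicz et al. [5] for an algorithmic use of his reflection method. Sliding a tour until it meets a special point is also used in [3] and, for the $L_1$ metric, by Casel et al. [4], who group coinciding visits as we do. Section 4 proves Theorem 2 and is not needed for Theorem 1.

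## 2 Replacing the objects by wedges

We use two standard facts. A closed curve is at least as long as the perimeter of its convex hull, and the perimeter of convex sets is monotone under inclusion. Fix a square $B$ that has all objects in its interior. If $C$ is an intersecting polygon, then so is $\mathrm{conv}(C)\cap B$, and its perimeter is no larger. It therefore suffices to minimize over convex polygons in $B$.

For a convex polygon $C$ and a vector $u\in\mathbb R^2$, define
$$h_C(u):=\max_{x\in C}\,\langle x,u\rangle \qquad\text{and}\qquad f(u):=\max_{o\in\mathcal O}\,\min_{p\in o}\,\langle p,u\rangle .$$

**Observation 3.** *A convex polygon $C$ is an intersecting polygon if and only if $h_C(u)\ge f(u)$ for all $u$.*

*Proof.* The polygon $C$ misses an object $o$ if and only if a line strictly separates them, that is, if and only if $h_C(u)<\min_{p\in o}\langle p,u\rangle$ for some $u$. ∎

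Next we split $f$ into linear pieces. Recall that the upper envelope of $n$ segments has $O(n\alpha(n))$ pieces and can be computed in $O(n\log n)$ time [8, 12]. Indices of cyclic sequences are always read cyclically.

**Lemma 4.** *In $O(n\log n)$ time we can compute $m=O(n\alpha(n))$ vectors $u_1,\dots,u_m$ in counterclockwise order, with consecutive angles in $(0,\pi/2]$, and input vertices $p_1,\dots,p_m$, such that $f(u)=\langle p_i,u\rangle$ on the sector $S_i:=\{au_i+bu_{i+1}: a,b\ge0\}$.*

*Proof.* Since $f(\lambda u)=\lambda f(u)$ for $\lambda\ge0$, it suffices to let $u$ run along the four sides of $[-1,1]^2$. Over one side, the graph of $\min_{p\in o}\langle p,u\rangle$ is a chain with at most one segment per vertex of $o$, and it can be read off from the edge normals of $o$. So the graph of $f$ over that side is the upper envelope of at most $n$ segments. Let the $u_i$ be the four corners and the breakpoints of the four envelopes. ∎

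Define
$$H_i:=\{x:\langle x,u_i\rangle\ge f(u_i)\}\qquad\text{and}\qquad W_i:=H_i\cap H_{i+1}\cap B .$$
The wedge $H_i\cap H_{i+1}$ has its apex $p_i$ in the interior of $B$. Hence $W_i$ is a convex polygon with non-empty interior and at most six vertices. A *tour* is a cyclic sequence $t_1,\dots,t_m$ of not necessarily distinct points with $t_i\in W_i$. Its length is $\sum_i|t_{i+1}-t_i|$.

**Lemma 5.**

*(a) If $t_i\in H_i\cap H_{i+1}$ for all $i$, then $\mathrm{conv}\{t_1,\dots,t_m\}$ is an intersecting polygon.*

*(b) For every convex intersecting polygon $C\subseteq B$ there is a tour of length at most $\mathrm{per}(C)$.*

*Proof.* Since $f$ is linear on $S_i$, every point $x$ and every $u=au_i+bu_{i+1}\in S_i$ satisfy
$$\langle x,u\rangle-f(u)=a\big(\langle x,u_i\rangle-f(u_i)\big)+b\big(\langle x,u_{i+1}\rangle-f(u_{i+1})\big).\tag{1}$$

(a) By (1) we have $\langle t_i,u\rangle\ge f(u)$ for all $u\in S_i$. The sectors cover the plane, so Observation 3 applies.

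(b) Roll a tangent line once around $C$ counterclockwise, and let $x_i$ be a point of contact when its outer normal is $u_i$. These points cut the boundary of $C$ into consecutive arcs $\gamma_1,\dots,\gamma_m$, where $\gamma_i$ runs from $x_i$ to $x_{i+1}$ and may be a single point.

Each $x\in\gamma_i$ is a point of contact for some non-zero normal $u\in S_i$, so $\langle x,u\rangle=h_C(u)\ge f(u)$. By (1), the point $x$ lies in $H_i$ or in $H_{i+1}$. Thus these two closed sets cover the connected arc $\gamma_i$. Both of them meet it, because $x_i\in H_i$ and $x_{i+1}\in H_{i+1}$. Hence some point $t_i\in\gamma_i$ lies in both, and so $t_i\in W_i$.

The points $t_1,\dots,t_m$ appear in this order along the boundary of $C$. They therefore form a tour of length at most $\mathrm{per}(C)$. ∎

A shortest tour exists by compactness. By Lemma 5, **its length is $\mathrm{OPT}$ and its convex hull is a minimum-perimeter intersecting polygon.**

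## 3 An exact algorithm for the minimum-perimeter problem

It remains to compute a shortest tour. The fixed-endpoint version of this task is solved by the following theorem, which is also the black box of [1].

**Theorem 6** (Dror, Efrat, Lubiw and Mitchell [6, Theorem 2]). *Let $s,t$ be points, and let $P_1,\dots,P_k$ be arbitrarily intersecting convex polygons with $N$ vertices in total. A shortest path from $s$ to $t$ that visits $P_1,\dots,P_k$ in this order can be computed in $O(Nk^2\log N)$ time.*

**Locating a starting point.** A *side line* of a polygon is a line containing one of its edges. An *anchor of $W_i$* is a point of $W_i$ at which a side line of $W_i$ crosses a side line of some $W_{i'}$, where $i'=i$ is allowed. Each $W_i$ has $O(m)$ anchors.

A shortest tour may avoid all anchors. For intuition, consider the shortest closed curve that visits the sides of an equilateral triangle. It joins the three midpoints and cannot be moved without getting longer. When traversed twice, however, it opens into a family of closed six-edge curves of equal length, and the last of these passes through the corners.

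Accordingly, we define a *double tour* to be a cyclic sequence $t_1,\dots,t_{2m}$ with $t_i,t_{i+m}\in W_i$ for $1\le i\le m$. It is *anchored* if some $t_i$ or $t_{i+m}$ is an anchor of $W_i$.

**Lemma 7.** *There is an anchored double tour of length $2\,\mathrm{OPT}$.*

*Proof.* We describe a tour by splitting the cyclic sequence $W_1,\dots,W_m$ into $r\ge1$ blocks of consecutive polygons, and choosing a point $q_j$ in the intersection $R_j$ of the polygons of block $j$. Let $F_j$ be the face of $R_j$ (a vertex, an edge, or $R_j$ itself) that has $q_j$ in its relative interior. Every vertex of $R_j$ is an anchor of a polygon of block $j$, and every one-dimensional face of $R_j$ lies on a side line of such a polygon.

Among all descriptions of shortest tours, take one that minimizes $r$ and, subject to that, minimizes $\sum_j\dim F_j$. If some $F_j$ is a vertex, we traverse the tour twice and are done. So assume that no $F_j$ is a vertex. Then $r\ge2$, since for $r=1$ we could move $q_1$ to a vertex of $R_1$. Also $q_j\neq q_{j+1}$, since otherwise two blocks could be merged. Let $e_j$ be the unit vector pointing from $q_j$ to $q_{j+1}$.

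*Each $F_j$ is a segment that is not parallel to $e_j$.* Otherwise we could move $q_j$ within $F_j$ straight towards $q_{j+1}$, until it reaches $q_{j+1}$ or a face of lower dimension. By the triangle inequality the tour would get no longer, contradicting our choice.

Hence there is a vector $w_j$ parallel to $F_j$ with $\det(e_j,w_j)=1$. The point $q_j$ can move both ways along $F_j$, so the derivative of the tour length in this direction vanishes:
$$\langle e_{j-1}-e_j,\,w_j\rangle=0.\tag{2}$$
Every unit vector $e$ satisfies $\langle e,w_j\rangle^2+\det(e,w_j)^2=|w_j|^2$. So (2) implies that $\sigma_j:=\det(e_{j-1},w_j)$ is $1$ or $-1$.

Extend all these data periodically in $j$, and put $z_j:=\sigma_1\cdots\sigma_j\,w_j$. Then $z_{j+2r}=z_j$, because $(\sigma_1\cdots\sigma_r)^2=1$. This is the reason for going round twice. Moreover,
$$\det(e_j,z_{j+1})=\sigma_1\cdots\sigma_j\,\sigma_{j+1}^2=\det(e_j,z_j),$$
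so $z_{j+1}-z_j$ is a multiple of $e_j$.

Now let $q_j':=q_j+\lambda z_j$ for $j=1,\dots,2r$. Increase $\lambda$ from $0$ until, for the first time, some $q'_j$ is an endpoint of $F_j$ or coincides with $q'_{j+1}$. This happens eventually because the $F_j$ are bounded. At that moment we still have $q'_j\in F_j$ for all $j$, so these points describe a double tour. Each $q'_{j+1}-q'_j$ is still a non-negative multiple of $e_j$. By (2), the length of the double tour is therefore
$$\sum_{j=1}^{2r}\langle e_j,\,q'_{j+1}-q'_j\rangle=2\,\mathrm{OPT}+\lambda\sum_{j=1}^{2r}\langle e_{j-1}-e_j,\,z_j\rangle=2\,\mathrm{OPT}.$$

If $q'_j$ is an endpoint of $F_j$, then it is a vertex of $R_j$. If $q'_j=q'_{j+1}$, then it lies on the side lines containing $F_j$ and $F_{j+1}$. These lines are distinct, since $e_j$ is not parallel to $F_j$. In both cases $q_j'$ is an anchor of a polygon of block $j$. ∎

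**The algorithm.** We try all anchors, and then average the two rounds of the best double tour.

*Proof of Theorem 1.* The algorithm has three steps.

1. Compute $W_1,\dots,W_m$ using Lemma 4.
2. For each $i$ and each anchor $s$ of $W_i$, use Theorem 6 to compute a shortest path from $s$ to $s$ that visits $W_{i+1},\dots,W_{i+2m-1}$ in order. The point $s$ and the visiting points, found by walking along the path, form a double tour. Let $t_1,\dots,t_{2m}$ be the shortest double tour found.
3. Output the convex hull of the midpoints $c_i:=(t_i+t_{i+m})/2$ for $1\le i\le m$.

By Lemma 7, the double tour from Step 2 has length at most $2\,\mathrm{OPT}$. Since $W_i$ is convex we have $c_i\in W_i$, and the triangle inequality gives
$$\sum_{i=1}^m|c_{i+1}-c_i|\le\frac12\sum_{i=1}^{2m}|t_{i+1}-t_i|\le\mathrm{OPT}.$$
By Lemma 5(a), the output is an intersecting polygon of perimeter at most $\mathrm{OPT}$.

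The running time is dominated by the $O(m^2)$ calls to Theorem 6, each of which takes $O(m^3\log m)$ time. The total is $O(m^5\log m)=O(n^5\alpha(n)^5\log n)$. ∎

**Remark 8.** As in [1], a set of segments may also include rays and lines, because these can first be clipped. Let $L$ be the perimeter of any intersecting polygon, and choose for each object a line containing it.

If two of these lines cross, then every intersecting polygon of perimeter at most $L$ lies within distance $L$ of both. This region is a parallelogram, and we clip the objects to it.

Otherwise all the lines are parallel, say horizontal, and we clip to a closed vertical strip of finite width that meets every object. The nearest-point projection $\pi$ onto the strip maps each object into itself and lengthens no curve. For a convex polygon $C$ we have $\pi(C)\subseteq\mathrm{conv}\,\pi(\partial C)$, as one sees on each horizontal chord. So clipping does not change $\mathrm{OPT}$.

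## 4 An FPTAS for the minimum-perimeter problem

Once the edge directions of a closed curve are fixed, its length is a linear function. Dumitrescu and Jiang [7] use this for rectangles, and Antoniadis, Fleszar, Hoeksma and Schewior [2] optimize over polytopes with prescribed normals by linear programming. With the wedges, the number of variables becomes independent of $n$.

We use Vaidya's algorithm [13]. It solves a linear program with integer data, $d$ variables and $N\ge d$ constraints in $O((Nd^2+N^{1.5}d)L)$ arithmetic operations on $O(L)$-bit numbers. Here $L$ bounds the bit length of $N$, of the coefficients, and of the subdeterminants of the constraint matrix.

*Proof of Theorem 2.* Let $K:=\lceil\sqrt{2/\varepsilon}\,\rceil$. Let $v_1,\dots,v_k$, with $k=8K$, be the integer points on the boundary of $[-K,K]^2$ in counterclockwise order. Consecutive vectors make an angle of at most $1/K$. Add their directions to the list $u_1,\dots,u_m$. This only subdivides sectors, so Lemma 5 remains valid, now with $m=O(n\alpha(n)+k)$.

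Let $v_j^\perp$ be $v_j$ turned counterclockwise by a right angle. Put $\ell_j:=\lceil K|v_j|\rceil/K$, so that $|v_j|\le \ell_j\le(1+K^{-2})|v_j|$. Over the variables $x_j\in\mathbb R^2$ and $\lambda_j\ge0$, we minimize $\sum_j \ell_j\lambda_j$ subject to

- $x_j-x_{j-1}=\lambda_jv_j^\perp$ for all $j$, and
- $x_j\in H_i\cap H_{i+1}$ whenever the sector $S_i$ lies between $v_j$ and $v_{j+1}$.

We output $\mathrm{conv}\{x_1,\dots,x_k\}$. By Lemma 5(a) this is an intersecting polygon, and its perimeter is at most the value of the program.

To bound that value, let $C$ be an optimal convex polygon. Let its tangent with outer normal $v_j$ touch it at $y_j$ and cross the next such tangent at $x_j$. These points $x_j$ satisfy the first constraint for suitable $\lambda_j\ge0$. They satisfy the second because, for $u=av_j+bv_{j+1}$ with $a,b\ge0$,
$$\langle x_j,u\rangle=a\,h_C(v_j)+b\,h_C(v_{j+1})\ge h_C(u)\ge f(u).$$
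Projecting the path $y_j,x_j,y_{j+1}$ onto the bisector of $v_j^\perp$ and $v_{j+1}^\perp$ shows that its length is at most $|y_{j+1}-y_j|/\cos\frac1{2K}$. Since $\sum_j|y_{j+1}-y_j|\le\mathrm{OPT}$, the value of the program is at most
$$\frac{1+K^{-2}}{1-K^{-2}/8}\,\mathrm{OPT}\le(1+2K^{-2})\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}.$$

The program has $3k$ variables and $O(m)$ constraints. Each $u_i$ is parallel to some $v_j$ or orthogonal to the difference of two distinct input vertices. After scaling, all coefficients are thus integers of $O(\log(2n/\varepsilon))$ bits, and Hadamard's inequality gives $L=O(k\log(2n/\varepsilon))$. Even with quadratic-time arithmetic, the running time is
$$O(m^{1.5}k^2L^3)=O\big(m^{1.5}k^5\log^3(2n/\varepsilon)\big)=O(n^{1.6}/\varepsilon^4).$$
Finally, $n^{1.6}/\varepsilon^4$ is at most the geometric mean of $n^{2.373}/\varepsilon$ and $n/\varepsilon^8$. ∎

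## 5 Conclusion

Meeting a set of convex polygons is the same as dominating one piecewise linear function of the direction, and the pieces of this function come in a fixed cyclic order. This gave short proofs of both perimeter results of [1] and extended the exact one to convex polygons. Two questions remain.

- Can the right anchor be found without trying all $O(m^2)$ candidates?
- The wedges describe the feasible polygons regardless of the objective. Do they also lead to an exact algorithm for minimum area?
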